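\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T^1}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Closed Ideals and Quantum Segal Algebras\\ through a Reproducing Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the structure theory of Berge, Berge and Fulsche for the convolution algebra $L^1(\R^{2n})\oplus\T$ and its quantum Segal algebras. The Gelfand spectrum, the closed ideals and the intersection of all quantum Segal algebras are obtained from a Gaussian reproducing formula and a Neumann series. The argument needs no grading. It also shows that the closed ideals of every quantum Segal algebra are parametrized by pairs of closed ideals of $L^1(\R^{2n})$.
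\end{abstract}

\section{Introduction}
Werner's quantum harmonic analysis \cite{Werner} treats functions on phase space and operators on $L^2(\R^n)$ as two halves of one algebra. The convolution of a function with a trace class operator is an operator, and the convolution of two trace class operators is a function. The resulting product
\[
(f,A)*(h,B)=(f*h+A*B,\ f*B+h*A)
\]
makes $\A=L^1(\R^{2n})\oplus\T$ a commutative Banach algebra.

Berge, Berge and Fulsche \cite{BBF} determined the structure of $\A$ and introduced a class of dense subalgebras, the \emph{quantum Segal algebras}. Their main result, as announced in their introduction, is spread over several statements, which we cite in the numbering of the arXiv version:
\begin{itemize}
\item The Gelfand spectrum of $\A$, and of every graded quantum Segal algebra, is $\R^{2n}\times\Z_2$ (Props.~3.1 and 4.6).
\item The graded closed ideals of $\A$ correspond to the closed ideals of $L^1$. Every proper closed ideal lies in a regular maximal ideal, and all closed ideals can be built from shift-invariant subspaces (Lemma~3.6, Props.~3.10 and 3.15).
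\item The intersection of all graded quantum Segal algebras consists of the elements with compactly supported Fourier transforms (Cor.~5.11 and Prop.~5.19).
\end{itemize}
Their proofs use Werner's correspondence theorem, a reduction from general to graded ideals, and the Gelfand theory of classical Segal algebras. For the intersection they also use Weyl quantization, Schwartz operators, an auxiliary Segal algebra and Reiter's theory of standard algebras.

Our purpose is to prove all of this by one argument which uses none of these tools. Let $G$ be the projection onto the Gaussian, and let $g$ be the function with the same Fourier transform as $G$. We attach to $(f,A)\in\A$ the two integrable functions
\[
g*f+G*A\qquad\text{and}\qquad g*f-G*A,
\]
and write down a formula which recovers $(f,A)$ from them. Perturbing the formula shows that every quantum Segal algebra contains all elements with compactly supported Fourier transforms. The characters and closed ideals can then be read off from the formula, for $\A$ and for all quantum Segal algebras at once.

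The outcome, Theorem~\ref{main}, is stronger than the statements above. It has no grading hypothesis, and it lists each closed ideal exactly once. It also gives the full ideal theorem for quantum Segal algebras, which is left open in \cite[Sec.~4]{BBF}.

The ingredients have precedents. Moving between functions and operators by convolving with a fixed operator is the idea of Werner's correspondence theory \cite{Werner}; see \cite{FR} for its use in spectral synthesis. Mishra and Vemuri \cite{MV} divide by the Gaussian on compact sets, and credit Steger with observing that the Fourier transforms of $L^1$ and $\T$ agree locally; see also \cite{Samuelsen}. Our use of approximate identities follows the classical ideal theorem \cite{Reiter,Burnham}. The perturbation step adapts the familiar proof that a finitely generated Banach module over a unital Banach algebra has no proper dense submodule, cf.~\cite{GR}. A Bergman space analogue of the Gelfand theory is given in \cite{DFO}.

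Section~\ref{sec:prelim} fixes notation and lists the facts we quote. Section~\ref{sec:structure} states the main theorem and treats characters and closed ideals. Section~\ref{sec:qsa} computes the intersection. It also includes the characterization by essential modules and the induced algebras of \cite[Prop.~4.4 and Thm.~5.2]{BBF}. We do not revisit the other examples in \cite{BBF}, such as the quantum Feichtinger algebra.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum Harmonic Analysis}
Throughout, $dz$ is Lebesgue measure on $\R^{2n}$ divided by $(2\pi)^n$, and $L^1=L^1(\R^{2n},dz)$. We write $\T$ for the trace class on $L^2(\R^n)$. Put
\[
W_{(x,\xi)}\phi(y)=e^{i\xi y-ix\xi/2}\phi(y-x),\qquad P\phi(y)=\phi(-y),
\]
and $\sigma((x,\xi),(x',\xi'))=x\xi'-\xi x'$, so that $W_zW_w=e^{-i\sigma(z,w)/2}W_{z+w}$. The \emph{shifts} are $\alpha_zf=f(\cdot-z)$ and $\alpha_zA=W_zAW_{-z}$. We regard $L^1$ and $\T$ as subspaces of $\A$, which has the norm $\|(f,A)\|=\|f\|_{L^1}+\|A\|_{\T}$. For $h\in L^1$, $a\in\A$ and $A,B\in\T$, the \emph{convolutions} are
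\begin{equation}\label{conv}
h*a=\int h(z)\,\alpha_za\,dz,\qquad A*B(z)=\tr\big(A\,\alpha_z(PBP)\big),
\end{equation}
and the \emph{Fourier transforms} are
\[
\widehat h(w)=\int h(z)e^{-i\sigma(w,z)}\,dz,\qquad \widehat A(w)=\tr(AW_w).
\]
These are continuous functions, bounded by the respective norms. A shift by $z$ multiplies them by $e^{-i\sigma(w,z)}$.

From \cite{Werner} we take only the basic calculus. The space $\A$ is a commutative Banach algebra on which the shifts act isometrically and strongly continuously. Both Fourier transforms are injective, and they turn all three convolutions into pointwise products. Consequently the functionals
\[
\chi_{z,j}(f,A)=\widehat f(z)+(-1)^j\widehat A(z),\qquad (z,j)\in X:=\R^{2n}\times\Z_2,
\]
are multiplicative, and $\Gamma a(z,j)=\chi_{z,j}(a)$ defines an injective homomorphism $\Gamma\colon\A\to C(X)$. We denote by $\A_c$ the ideal of those $a$ for which $\Gamma a$ has compact support.

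A \emph{character} is a nonzero multiplicative linear functional. We use two classical facts about $L^1$, see \cite[Secs.~1.2 and 7.2]{Rudin}. Every character of $L^1$ has the form $h\mapsto\widehat h(z)$. By Wiener's theorem, every proper closed ideal of $L^1$ is annihilated by such a character.

\subsection{Segal Algebras and Approximate Identities}
\begin{definition}[\cite{BBF}]
A \emph{quantum Segal algebra} is a dense, shift-invariant subalgebra $S\subset\A$ with a Banach algebra norm $\|\cdot\|_S$ for which the shifts are isometric and each map $z\mapsto\alpha_za$ is continuous. A subspace of $\A$ is \emph{graded} if it is invariant under $(f,A)\mapsto(f,-A)$.
\end{definition}

In particular, $\A$ itself is a quantum Segal algebra. Fix a Schwartz function $e$ such that $\widehat e\in C_c^\infty$ equals $1$ on the unit ball, and let $e_k(z)=k^{2n}e(kz)$ for $k\in\mathbb N$. Then $e_k\in\A_c$, and $\widehat{e_k}(z)=1$ for $|z|\le k$. The following facts are standard.

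\begin{lemma}\label{standard}
Let $S$ be a quantum Segal algebra. The inclusion $S\subset\A$ is continuous. For $h\in L^1$ and $a\in S$ we have $h*a\in S$ and $\|h*a\|_S\le\|h\|_{L^1}\|a\|_S$. Moreover, $e_k*a\to a$ in $S$.
\end{lemma}
\begin{proof}
The $\chi_{z,j}$ separate points and, being multiplicative, are continuous on both Banach algebras. Hence the inclusion has closed graph. The integral in \eqref{conv} is a Bochner integral in $S$, which gives the second claim. Finally, $e_k*a-a=\int e(z)(\alpha_{z/k}a-a)\,dz\to0$ by dominated convergence.
\end{proof}

\section{Structure Theory}\label{sec:structure}
Let $G$ be the orthogonal projection onto the span of $e^{-|y|^2/2}$, and let $g(z)=2^ne^{-|z|^2}$. Both have norm one in $\A$, and Gaussian integration gives $\widehat G(z)=\widehat g(z)=e^{-|z|^2/4}$. Define contractions $\pi_0,\pi_1\colon\A\to L^1$ by
\[
\pi_j(f,A)=g*f+(-1)^j\,G*A.
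\]
A bar over a set of products will denote its closed linear span.

\begin{theorem}\label{main}
Let $S$ be any quantum Segal algebra, for instance $S=\A$.
\begin{enumerate}[(1)]
\item The map $(z,j)\mapsto\chi_{z,j}|_S$ is a homeomorphism from $X$ onto the Gelfand spectrum of $S$. Thus the Gelfand transform of $S$ is $\Gamma|_S$, and $S$ is semisimple.
\item The assignment
\[
(I_0,I_1)\longmapsto S[I_0,I_1]:=\{a\in S:\ \pi_0(a)\in I_0,\ \pi_1(a)\in I_1\}
\]
is a bijection from pairs of closed ideals of $L^1$ onto closed ideals of $S$. Moreover, $I\mapsto I\cap S$ is a bijection from closed ideals of $\A$ onto closed ideals of $S$, and its inverse is closure in $\A$.
\item Every proper closed ideal of $S$ lies in one of the regular maximal ideals $\ker(\chi_{z,j}|_S)$. In particular, maximal closed ideals are regular.
\item The graded closed ideals of $\A$ are exactly the spaces $J\oplus\overline{J*\T}$, where $J$ is a closed ideal of $L^1$.
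\item The intersection of all quantum Segal algebras is $\A_c$. It is unchanged if one takes only the graded ones, or only those which are graded ideals of $\A$. The Fourier transforms map $\A_c$ onto $F\oplus F$, where
\[
F=C_c(\R^{2n})\cap\{\widehat f:f\in L^1\}=C_c(\R^{2n})\cap\{\widehat A:A\in\T\}.
\]
\end{enumerate}
\end{theorem}

\subsection{A Reproducing Formula}
Since $\widehat{e_k}/\widehat g^{\,2}\in C_c^\infty$, it is the Fourier transform of a Schwartz function $d_k$. Put
\[
q_{j,k}=\tfrac12\,d_k*\big(g,(-1)^jG\big)\in\A_c .
\]

\begin{lemma}
For $a,b\in\A$, $h\in L^1$ and $j,l\in\Z_2$ we have the reproducing formula
\begin{equation}\label{rep}
e_k*a=\pi_0(a)*q_{0,k}+\pi_1(a)*q_{1,k},
\end{equation}
as well as
\begin{align}
\pi_j(a)*q_{j,k}&=g*q_{j,k}*a,\label{term}\\
\pi_l(h*q_{j,k})&=\delta_{jl}\,e_k*h,\label{back}\\
e_k*\pi_j(a*b)&=g*d_k*\pi_j(a)*\pi_j(b).\label{mult}
\end{align}
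\end{lemma}
\begin{proof}
Apply the injective homomorphism $\Gamma$ to both sides and insert
\[
\widehat{\pi_j(a)}(z)=\widehat g(z)\,\Gamma a(z,j),\qquad
\Gamma q_{j,k}(z,l)=\delta_{jl}\,\widehat{e_k}(z)/\widehat g(z).\qedhere
\]
\end{proof}

The next lemma makes these identities available inside $S$.

\begin{lemma}\label{core}
Every quantum Segal algebra $S$ contains $\A_c$ as a dense subspace.
\end{lemma}
\begin{proof}
Let $\A_k$ be the closed ideal of all $a\in\A$ with $\Gamma a(z,j)=0$ whenever $|z|>k$. For $a\in\A_k$ we have $e_k*a=a$ and $\pi_j(a)\in\A_k$. Since $S$ is dense in $\A$, we can choose $s_j\in S$ with $\|s_j-q_{j,k}\|\le\frac14$. Then
\[
Ra=\pi_0(a)*s_0+\pi_1(a)*s_1
\]
maps $\A_k$ into $\A_k\cap S$, and \eqref{rep} gives $\|Ra-a\|\le\frac12\|a\|$ on $\A_k$. By the Neumann series, $R$ is invertible on $\A_k$. Hence $\A_k=R\A_k\subset S$, and so $\A_c=\bigcup_k\A_k\subset S$. Density follows from $e_k*a\to a$.
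\end{proof}

\subsection{Gelfand Theory}
\begin{proof}[Proof of Theorem~\ref{main}\,(1)]
Let $\chi$ be a character of $S$. By Lemma~\ref{core} there is $b\in\A_c$ with $\chi(b)=1$, and $a\mapsto\chi(a*b)$ extends $\chi$ to a character of $\A$, which we again call $\chi$. Take $k$ with $e_k*b=b$. By \eqref{rep}, we have $\chi(\pi_j(b))\,\chi(q_{j,k})\ne0$ for some $j$. In particular $\chi$ is nonzero on $L^1$, so it restricts to $h\mapsto\widehat h(z)$ for some $z$. Applying $\chi$ to \eqref{term} gives
\[
\widehat g(z)\,\chi_{z,j}(a)\,\chi(q_{j,k})=\widehat g(z)\,\chi(q_{j,k})\,\chi(a),
\]
so $\chi=\chi_{z,j}$.

Every $\varphi\in C_c^\infty(\R^{2n}\times\{j\})$ equals $\Gamma(h*q_{j,k})$, where $\widehat h=\widehat g\,\varphi(\cdot,j)$ and $k$ is large. Thus $C_c^\infty(X)\subset\Gamma(S)\subset C(X)$. It follows that the $\chi_{z,j}|_S$ are nonzero and distinct, and that the weak topology induced on $X$ by $\Gamma(S)$ is the usual one. Semisimplicity is the injectivity of $\Gamma$.
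\end{proof}

\subsection{Closed Ideals}
\begin{proof}[Proof of Theorem~\ref{main}\,(2)]
The space $S[I_0,I_1]$ is closed because the $\pi_j$ are continuous. Letting $k\to\infty$ in \eqref{mult} shows that it is an ideal. In the other direction, let $I$ be a closed ideal of $S$. Then $L^1*I\subset I$, since $h*a=\lim_k(e_k*h)*a$ and $e_k*h\in S$. As $q_{j,k}\in S$, the sets
\[
I^{(j)}=\{h\in L^1:\ h*q_{j,k}\in I\text{ for all }k\}
\]
are therefore closed ideals of $L^1$. We check that the two constructions are mutually inverse.

If $a\in I$, then $\pi_j(a)\in I^{(j)}$ by \eqref{term}. If $a\in S[I^{(0)},I^{(1)}]$, then $e_k*a\in I$ by \eqref{rep}, and hence $a\in I$. Thus $I=S[I^{(0)},I^{(1)}]$. If we start from $I=S[I_0,I_1]$, then by \eqref{back} the condition $h\in I^{(j)}$ says that $e_k*h\in I_j$ for all $k$, that is, $h\in I_j$. Thus $I^{(j)}=I_j$.

Finally, $S[I_0,I_1]=S\cap\A[I_0,I_1]$. This space is dense in $\A[I_0,I_1]$, because it contains $e_k*a$ for every $a\in\A[I_0,I_1]$.
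\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(3)]
If $S[I_0,I_1]\neq S$, then some $I_j$ is proper. By Wiener's theorem, the Fourier transforms of its elements have a common zero $z$. Hence $\widehat g(z)\chi_{z,j}(a)=\widehat{\pi_j(a)}(z)=0$ for all $a\in S[I_0,I_1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(4)]
The map $(f,A)\mapsto(f,-A)$ interchanges $\pi_0$ and $\pi_1$. By (2), the graded closed ideals are therefore those of the form $\A[J,J]$. Such an ideal contains $J*\A$, as $\pi_j(h*a)=h*\pi_j(a)$, and it lies in $\overline{J*\A}$ by \eqref{rep}. So it equals $\overline{J*\A}=J\oplus\overline{J*\T}$.
\end{proof}

\begin{remark}
The description by shift-invariant subspaces in \cite[Props.~3.4 and 3.15]{BBF} is recovered as follows. By \eqref{conv} and $\alpha_za=\lim_k(\alpha_ze_k)*a$, a closed subspace $V\subset\A$ is shift-invariant exactly when $L^1*V\subset V$. This property passes to $V'=\overline{\T*V}$. From $\T*\T\subset L^1$ we get $V''\subset V$, so $\overline{V+V'}$ is the closed ideal generated by $V$. Every closed ideal $I$ arises in this way, with $V=I$. The identity $e_k*a=G*(d_k*G)*a$ gives $V''=V$. If $Z(V)$ denotes the common zero set of $\Gamma(V)$, then $Z(V)\subset Z(V')\subset Z(V'')=Z(V)$. Hence $V$, $V'$ and $\overline{V+V'}$ have the same zero set.
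\end{remark}

\section{Quantum Segal Algebras}\label{sec:qsa}

\subsection{The Intersection of All Quantum Segal Algebras}
Lemma~\ref{core} is one inclusion of Theorem~\ref{main}\,(5). For the other we use Reiter's example \cite[p.~26]{Reiter}, as suggested in \cite[Ex.~5.18]{BBF}.

\begin{proof}[Proof of Theorem~\ref{main}\,(5)]
Put $|(f,A)|_z=|\widehat f(z)|+|\widehat A(z)|$. This seminorm is shift-invariant, submultiplicative and dominated by the norm of $\A$. Given $a\in\A\setminus\A_c$, choose $z_m\to\infty$ with $|a|_{z_m}>0$, and set
\[
N(b)=\sum_m\frac{|b|_{z_m}}{|a|_{z_m}},\qquad S=\{b\in\A:N(b)<\infty\},\qquad\|b\|_S=\|b\|+N(b).
\]
The space $S$ is graded, contains the dense subspace $\A_c$, and is complete by Fatou's lemma. Since $N(b*c)\le\|b\|N(c)$, it is a Banach algebra and an ideal of $\A$. The shifts are isometric, and they are strongly continuous by dominated convergence. So $S$ is a quantum Segal algebra, and $a\notin S$.

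For the last assertion, note that the operator $g*d_k*G$ has Fourier transform $\widehat{e_k}$. Convolution with it turns functions in $\A_k$ into operators, and operators in $\A_k$ into functions, without changing their Fourier transforms.
\end{proof}

This completes the proof of the main theorem.

\subsection{Essential Modules}
The following characterization is proved in \cite[Prop.~4.4]{BBF} with the Cohen--Hewitt factorization theorem. A density argument is enough.

\begin{proposition}
Let $S\subset\A$ be a dense subalgebra with a Banach algebra norm. Then $S$ is a quantum Segal algebra if and only if it is an essential Banach $L^1$ module. The latter means that $\|h*b\|_S\le\|h\|_{L^1}\|b\|_S$ for $h\in L^1$ and $b\in S$, and that these products span a dense subspace of $S$.
\end{proposition}
\begin{proof}
Necessity is Lemma~\ref{standard}. Conversely, the inclusion $S\subset\A$ is continuous as in that lemma. Let $g_k=k^{2n}g(k\,\cdot)$, an approximate identity of norm one. The contractions $a\mapsto(\alpha_zg_k)*a$ of $S$ converge on every product $h*b$, hence on all of $S$. Computing the limit in $\A$ identifies it with $\alpha_z$. Thus $\alpha_z$ and its inverse $\alpha_{-z}$ are contractions of $S$. The map $z\mapsto\alpha_z(h*b)=(\alpha_zh)*b$ is continuous, and strong continuity on $S$ follows by density.
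\end{proof}

\subsection{Induced Algebras}
A classical \emph{Segal algebra} is defined like a quantum one, with $L^1$ in place of $\A$. Lemma~\ref{standard} holds for it with the same proof. An algebra of either kind is \emph{star-symmetric} if the involution $(f,A)^*=(\overline{f(-\,\cdot)},PA^*P)$ acts isometrically on it. This involution conjugates both Fourier transforms, so it is multiplicative.

\begin{proposition}[{\cite[Thm.~5.2]{BBF}}]
Let $E\subset L^1$ be a Segal algebra, and let $T\in\T$ be such that $\widehat T$ has no zeros. Then $E^T=\{(f,h*T):f,h\in E\}$ is a quantum Segal algebra with the norm $\|f\|_E+\|T\|_{\T}\|h\|_E$. It is star-symmetric if $E$ is star-symmetric and $PT^*P=T$.
\end{proposition}
\begin{proof}
We may rescale so that $\|T\|_{\T}=1$, and hence $\|T*T\|_{L^1}\le1$. The map $(f,h)\mapsto(f,h*T)$ is injective and commutes with shifts. In the coordinates $(f,h)$ the product is
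\[
(f,h)(f',h')=\big(f*f'+(T*T)*h*h',\ f*h'+f'*h\big),
\]
and the involution is $(f^*,h^*)$ when $PT^*P=T$. Thus every required property except density is inherited from $E$. The ideal $\A*T=(\T*T)\oplus(L^1*T)$ contains $g*T$, at which no $\chi_{z,j}$ vanishes. By Theorem~\ref{main}\,(3) it is dense in $\A$. Hence $L^1*T$, and with it $E*T$, is dense in $\T$.
\end{proof}

\end{document}
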